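\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Fp}{\F_{p}}
\newcommand{\Fpbar}{\bar{\F}_{p}}
\newcommand{\Qp}{\Q_{p}}
\newcommand{\Qpur}{\Q_{p}^{\mathrm{ur}}}
\newcommand{\Zp}{\Z_{p}}

\DeclareMathOperator{\ad}{ad}
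\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Local torsion in families]{Anomalous primes and local torsion in families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over $\Q$, and fix $d \geq 1$.
Call $p$ a {\it local torsion prime of degree $d$} for $A$ if $A(K)[p] \neq 0$
for some field $K$ with $[K:\Qp] \leq d$. We are interested in how often such
primes occur. The expected answer is as follows.

\begin{conjecture} \label{conj:main}
If $\End(A_{\bar{\Q}}) \otimes \Q$ is a totally real field, then $A$ has only
finitely many local torsion primes of degree $d$.
\end{conjecture}

For $g=1$ this is a conjecture of David and Weston \cite{DW}, who proved it on
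average over Weierstrass equations. The question in higher dimension was taken
up by Gamzon \cite{Gamzon}, who proved it on average for abelian surfaces with
real multiplication by $\Q(\sqrt{5})$ and a level $\sqrt{5}$ structure. We know
of no earlier result of this kind for $g \geq 3$. In this paper we settle the
averaged problem in every dimension, for all families satisfying a
Kodaira--Spencer condition. These include all non-isotrivial families with real
multiplication. Conjecture~\ref{conj:main} for an individual abelian variety
remains open.

By a {\it family} we mean an abelian scheme $\cA$ of relative dimension
$g \geq 1$ over
$$U = \Spec \Z[t_{1},\dots,t_{n},1/\Delta],$$
where $n \geq 1$ and $\Delta$ is a non-zero polynomial with integer
coefficients. A tangent vector $v$ at a point $t$ determines a Kodaira--Spencer
map on the fiber $A_{t}$,
$$\kappa_{t}(v) : H^{0}(A_{t},\Omega^{1}) \to H^{1}(A_{t},\cO).$$
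We call the family {\it nondegenerate} if for each $t \in U(\bar{\Q})$ there is
a $v$ such that $\kappa_{t}(v)$ is an isomorphism. If this holds at one point,
then it holds at all points once $\Delta$ is replaced by a suitable multiple.

Let $\cS_{T}$ be the set of $t \in \Z^{n}$ with $|t_{i}| \leq T$ for all $i$ and
$\Delta(t) \neq 0$; we always take $T$ large enough that it is non-empty. For
$t \in \cS_{T}$, let $\pi_{t}^{d}(x)$ count the local torsion primes $p \leq x$
of degree $d$ for $A_{t}$ which do not divide $\Delta(t)$. Throughout the paper
$$\delta = \frac{1}{64g^{2}+24}.$$
Implied constants may depend on the family and on the fixed degrees $d$ and $f$.

\begin{theorem} \label{thm:main}
Let $\cA$ be a nondegenerate family. For $1 \leq y \leq x \leq T$ one has
$$\frac{1}{\#\cS_{T}} \sum_{t \in \cS_{T}}
\bigl( \pi_{t}^{d}(x) - \pi_{t}^{d}(y) \bigr)
\ll y^{-\delta} + \frac{x^{2-\delta}}{T}.$$
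In particular, the average of $\pi_{t}^{d}(x)$ is bounded for
$T \geq x^{2-\delta}$. It tends to a finite limit as $x \to \infty$ with
$T \geq x^{2}$.
\end{theorem}

For hyperelliptic curves the primes of bad reduction can be included as well.

\begin{theorem} \label{thm:hyp}
Fix $g \geq 1$ and let $T \geq x^{2}$. On average over the smooth curves
$$w^{2} = z^{2g+1} + t_{1}z^{2g} + \dots + t_{2g+1}, \qquad
t_{i} \in \Z, \quad |t_{i}| \leq T,$$
the Jacobian has $O(y^{-\delta})$ local torsion primes of degree $d$ in the
range $y < p \leq x$, uniformly for $1 \leq y \leq x$.
\end{theorem}

There are two conditions behind a large local torsion prime of good reduction.
The reduction of $A_{t}$ must have a point of order $p$ over a field of bounded
degree; following Mazur \cite{MazurTowers} we then call $p$ {\it anomalous}.
This point must also lift to a point of order $p$ modulo $p^{2}$. We will see
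that the second condition has probability $O(1/p)$. Since $\sum 1/p$ diverges,
one must also show that the first condition is rare.

This is the main difficulty. For an elliptic curve, the Hasse bound turns the
congruence $a_{p} \equiv 1 \pmod{p}$ into the equality $a_{p}=1$. For an abelian
surface, the Weil bounds still leave only boundedly many equalities. For
$g \geq 3$ the number of possible equalities grows with $p$, and we have to
treat the congruence directly. Fix $f \geq 1$ and set
$$\rho_{f}(p) = \frac{1}{p^{n}} \cdot
\# \bigl\{ t \in U(\Fp) \,;\, p \mid \#A_{t}(\F_{p^{f}}) \bigr\}.$$

\begin{theorem} \label{thm:anom}
Let $\cA$ be a nondegenerate family and let $X \geq 1$. Then
$\rho_{f}(p) \ll X^{-\delta}$ for all but $O(X^{1/2})$ of the primes
$X < p \leq 2X$.
\end{theorem}

The anomalous fibers are cut out by a polynomial whose degree is of the order of
$p$, so counting its roots by degree gives nothing. We use Stepanov's method in
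the manner of Heath-Brown \cite{HB}, who applied it to the truncated logarithm by
means of a differential equation. Our differential equation is the Gauss--Manin
connection. The hard step in this method is to show that the auxiliary function
is not identically zero. We deduce what is needed from Katz's work on
$p$-curvature \cite{Katz72,Katz82}, by proving that all relations of small degree
among the entries of the Frobenius matrix split into homogeneous relations.
This requires no computation of the monodromy group, and it applies to
one-parameter families.

Section~\ref{sec:examples} gives examples of nondegenerate families. The lifting
condition is studied in Section~\ref{sec:local}, and Theorem~\ref{thm:anom} is
proved in Section~\ref{sec:anom}. Theorems~\ref{thm:main} and~\ref{thm:hyp}
follow in Section~\ref{sec:average}. Section~\ref{sec:def} records a consequence
for deformations of Galois representations.

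\section{Nondegenerate families} \label{sec:examples}

The Kodaira--Spencer maps of the usual families are classical, and we collect
what they give.

\begin{proposition} \label{prop:examples} ~
\begin{enumerate}
\item The Jacobians of the curves in Theorem~\ref{thm:hyp} form a nondegenerate
family, with $\Delta$ twice the discriminant.
\item The Jacobians of the smooth plane curves of degree $m \geq 3$ form a
nondegenerate family after shrinking the base.
\item Suppose that $\cA$ is not isotrivial and that the endomorphism algebra of
its geometric generic fiber contains a totally real field $F$ of degree $g$.
Then $\cA$ is nondegenerate after shrinking the base.
\end{enumerate}
\end{proposition}
\begin{proof} ~
\begin{enumerate}
\item By Serre duality we may view $\kappa_{t}(v)$ as a bilinear form on the
space with basis $z^{i}dz/w$, $0 \leq i < g$. The roots of the polynomial are
\'etale coordinates on the base. Moving one root $\alpha$ gives a non-zero
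multiple of the form with matrix $(\alpha^{i+j})$. Moving $g$ distinct roots
therefore gives a nondegenerate form, by the Vandermonde determinant.

\item Let $J$ be the Jacobian ring of the curve. Then $\kappa_{t}(v)$ is, up to
a scalar, multiplication by $v \in J_{m}$ from $J_{m-3}$ to $J_{2m-3}$. For the
Fermat curve, $J$ is the cohomology ring of $(\mathbf{P}^{m-2})^{3}$. By the hard
Lefschetz theorem, the $m$th power of the sum of the variables gives an
isomorphism.

\item Pass to a connected \'etale cover of an open subset of $U_{\C}$ over which
$F$ acts. The rational cohomology $V$ of the fibers in degree one has rank two
over $F$. Its realification is the sum of the variations of Hodge structure
$V_{\sigma} = V \otimes_{F,\sigma} \R$, and $\kappa$ is diagonal with entries
$\kappa_{\sigma}$. Suppose that some $\kappa_{\sigma}$ vanishes identically. Then
monodromy preserves both Hodge lines of $V_{\sigma}$. The monodromy group acts
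faithfully on $V_{\sigma}$, so it is abelian. It is then finite by
\cite[4.2.9]{Deligne}, and the family is isotrivial. Hence no $\kappa_{\sigma}$
vanishes identically, and all are non-zero for general $t$ and $v$. \qedhere
\end{enumerate}
\end{proof}

\section{Lifting torsion points} \label{sec:local}

The two results of this section extend to higher dimension the reduction to
unramified fields and the count of lifts modulo $p^{2}$ in \cite{DW}. For
elliptic curves, the fields generated by $p$-torsion points are described
completely in \cite{OY}. We use repeatedly that a commutative formal group has no
non-zero torsion points over a field of absolute ramification index less than
$p-1$.

\begin{lemma} \label{lemma:unram}
Let $p > d+1$ and let $A/\Qp$ be an abelian variety with good reduction
$\bar{A}$. Let $P \in A(K)$ have order $p$, where $[K:\Qp] \leq d$. Then
$P \in A(\Qpur)$, and $p$ divides $\#\bar{A}(\F_{p^{f}})$ for $f = d!$.
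\end{lemma}
\begin{proof}
The extension $K\Qpur/\Qpur$ has degree less than $p-1$. It is thus tame and
Galois, and reduction is injective on the torsion of $A(K\Qpur)$. The conjugates
of $P$ over $\Qpur$ have the same reduction, so they all equal $P$. That
reduction is a point of order $p$ over the residue field of $K$, which is
contained in $\F_{p^{f}}$.
\end{proof}

In the next proposition the fiber need not be ordinary.

\begin{proposition} \label{prop:lift}
Let $\cA$ be a nondegenerate family, let $p$ be sufficiently large, and let
$t_{0} \in U(\Zp)$. There is a non-zero polynomial
$G \in \Fpbar[v_{1},\dots,v_{n}]$ of degree at most $g$ with the following
property. If $v \in \Zp^{n}$ and $A_{t_{0}+pv}(\Qpur)[p] \neq 0$, then
$G(v \bmod p) = 0$.
\end{proposition}
\begin{proof}
Let $\bar{A}$ be the reduction of $A_{t_{0}}$, viewed over $k = \Fpbar$, and let
$\kappa$ be its Kodaira--Spencer map. The locus where $\det \kappa_{t}(v)$
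vanishes for all $v$ is closed in $U$ and misses $U_{\Q}$, so it lies over
finitely many primes. We may therefore assume that $\kappa(v)$ is invertible for
some $v \in k^{n}$, and that $p$ is odd.

Put $W_{2} = W(k)/p^{2}$ and $\mathbf{D} = H^{1}_{\mathrm{cris}}(\bar{A}/W_{2})$;
see \cite{BBM} for the Dieudonn\'e theory used here. Each $t = t_{0}+pv$ gives a
Hodge filtration $\Fil_{t} \subset \mathbf{D}$ lifting
$H^{0}(\bar{A},\Omega^{1})$. By Taylor's formula for the Gauss--Manin connection,
\begin{equation} \label{eq:fil}
\Fil_{t} = \bigl\{ \omega + p\,\omega' \,;\, \omega \in \Fil_{t_{0}},\
\omega' \in \mathbf{D} \text{ a lift of } \kappa(v)\bar{\omega} \bigr\}.
\end{equation}

Write $\bar{A}[p^{\infty}]$ as the product of $(\Qp/\Zp)^{r}$ and a connected
group, with $r \leq g$. Let $\xi_{1},\dots,\xi_{r}$ be the resulting basis of
$\Xi = \Hom(\Qp/\Zp,\bar{A}[p^{\infty}])$. Each $\xi \in \Xi$ induces a linear
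form $\xi^{*} : \mathbf{D} \to W_{2}$. Modulo $p$, the forms $\xi_{i}^{*}$ vanish
on $H^{0}(\bar{A},\Omega^{1})$ and give linearly independent forms on
$H^{1}(\bar{A},\cO)$. Restricting $\xi^{*}$ to $\Fil_{t}$ and dividing by $p$, we
get a linear form $o_{t}(\xi)$ on $H^{0}(\bar{A},\Omega^{1})$. It is additive in
$\xi$, and (\ref{eq:fil}) gives
$$o_{t}(\xi) = o_{t_{0}}(\xi) + \xi^{*} \circ \kappa(v).$$
Consider the $r \times g$ matrix with rows $o_{t}(\xi_{i})$. Its entries are
affine functions of $v$, and its linear part has rank $r$ whenever $\kappa(v)$ is
invertible. One of its $r \times r$ minors is therefore a non-zero polynomial
$G$ of degree $r$. (If $r=0$, take $G=1$.)

Now suppose that $P \in A_{t}(\Qpur)$ has order $p$. Its reduction is non-zero,
so it equals $\xi(1/p)$ for some $\xi \in \Xi$ outside $p\Xi$. For $i \geq 0$,
define $P_{i} \in A_{t}(W_{2})$ to be $p$ times a lift of $\xi(1/p^{i+1})$. The
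choice of lift does not matter, since $p$ kills the kernel of
$A_{t}(W_{2}) \to \bar{A}(k)$. Thus $P_{i}$ lifts $\xi(1/p^{i})$, and we have
$pP_{i+1} = P_{i}$ and $P_{0} = pP = 0$. In other words, $\xi$ lifts to a
homomorphism over $W_{2}$. It follows that $\xi^{*}$ respects Hodge filtrations.
The Hodge filtration of $\Qp/\Zp$ is zero, so $o_{t}(\xi) = 0$. The rows of our
matrix are then dependent, and $G$ vanishes at $v$.
\end{proof}

\section{Anomalous fibers} \label{sec:anom}

Fix a nondegenerate family and an integer $f \geq 1$. Replacing $\Delta$ by a
multiple changes $\rho_{f}(p)$ by $O(1/p)$, so in this section we shrink $U$
freely. Write $R$ for its coordinate ring. We assume that $2$ is a unit in $R$
and that the Hodge cohomology modules are free. After a change of variables in
$\mathrm{GL}_{n}(\Z)$, we may also assume that $\kappa = \kappa(\partial)$ is
invertible over $R$, where $\partial = \partial/\partial t_{1}$.

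Let $M = H^{1}_{\mathrm{dR}}(\cA/R)$, and choose a basis whose first $g$ elements
span the Hodge filtration. In these coordinates the Gauss--Manin derivative along
$\partial$ is
$$\nabla = \partial + \Gamma, \qquad
\Gamma = \begin{pmatrix} \Gamma_{11} & \Gamma_{12} \\ \kappa & \Gamma_{22}
\end{pmatrix}.$$
Replacing $\Delta$ by a power, we assume that $\Delta\Gamma$ has entries in
$\Z[t_{1},\dots,t_{n}]$.

Let $p$ be a prime which is not a unit in $R$. The absolute Frobenius induces a
$p$-linear map $H^{1}(\cA,\cO)/p \to M/p$. Write its matrix as
$$Y = \begin{pmatrix} Y_{1} \\ H \end{pmatrix},$$
so that $Y$ is a $2g \times g$ matrix over $R/p$ and $H$ is the Hasse--Witt
matrix. We recall three facts.
\begin{enumerate}
\item[(a)] The columns of $Y$ are a basis of the conjugate filtration, and
$\nabla Y = 0$; see \cite[Section 2.3]{Katz72}.
\item[(b)] The $p$-curvature $\psi = \nabla^{p}$ kills the conjugate filtration
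and takes values in it. The map which it induces between the two graded pieces
is, up to sign, the Frobenius pullback of $\kappa$ \cite[Theorem 3.2]{Katz72}.
As $\kappa$ is invertible, $\psi^{2}=0$ and the image of $\psi$ is exactly the
span of the columns of $Y$.
\item[(c)] For $t \in U(\Fp)$, the characteristic polynomial of Frobenius on
$A_{t}$ is congruent to $u^{g}\det(u-H(t))$ modulo $p$. Hence
$$\#A_{t}(\F_{p^{f}}) \equiv \Phi(Y(t)) \pmod{p}, \qquad
\Phi(Y) := \det(1-H^{f}).$$
\end{enumerate}
All that we will use about $\Phi$ is that it has constant term $1$ and degree at
most $e := fg$ in the entries of $Y$.

\begin{lemma} \label{lemma:degree}
The entries of $Y$ are polynomials of degree $O(p)$ in $t_{1},\dots,t_{n}$ and
$1/\Delta$.
\end{lemma}
\begin{proof}
The module $H^{1}(\cA,\cO)$ is the Lie algebra of the dual abelian scheme, and
Frobenius corresponds to taking $p$th powers of invariant vector fields
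\cite[Section 15]{Mumford}. Let $D_{1},\dots,D_{g}$ be the vector fields given by
our basis. After shrinking $U$, the zero section has an affine neighborhood
$\Spec S$ with functions $z_{1},\dots,z_{g}$ such that $D_{j}z_{i}$ restricts to
the identity matrix on the zero section. Then $H_{ij}$ is the restriction of
$D_{j}^{p}z_{i}$. Fix a finite set of ring generators of $S$. Each $D_{j}$ raises
degrees in these generators by a bounded amount, and each generator restricts to
a fixed element of $R$. This gives the bound for $H$. By (a) we have
$Y_{1} = -\kappa^{-1}(\partial H + \Gamma_{22}H)$, which gives the bound for
$Y_{1}$.
\end{proof}

We next recall Katz's form of the Lie algebra of the differential Galois group
\cite{Katz82}. Put $k = \Q(t_{1},\dots,t_{n})$. By a {\it construction} we mean a
finite direct sum of modules $M^{\otimes a} \otimes (M^{\vee})^{\otimes b}$. Let
$\g_{k} \subset \End(M_{k})$ be the Lie algebra of those endomorphisms which,
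acting by derivations, preserve every $\nabla$-stable $k$-subspace of every
construction.

\begin{lemma} \label{lemma:h}
After shrinking $U$, the algebra $\g_{k}$ comes from a free direct summand $\g$
of $\End(M)$ with the following property. For every homomorphism from $R$ to a
field $E$ of characteristic $p>0$, there is an $h \in \g \otimes_{R} E$ such that
$hY = Y$.
\end{lemma}
\begin{proof}
As $\End(M_{k})$ has finite dimension, $\g_{k}$ is the stabilizer of a single
$\nabla$-stable subspace $W_{k}$ of a single construction $N_{k}$. In particular
$\g_{k}$ is $\nabla$-stable.

The differential module $\End(M_{k})$ is semisimple. To see this, embed the field
of constants $\Q(t_{2},\dots,t_{n})$ in $\C$. We obtain an abelian scheme over an
open subset of the complex line. Its Gauss--Manin connection has regular
singularities and semisimple monodromy \cite[4.2.6]{Deligne}. Semisimplicity
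descends to $k$, since the existence of a splitting is a linear condition over
the constants. Thus $\g_{k}$ has a $\nabla$-stable complement $\m_{k}$, and
$[\g_{k},\m_{k}] \subset \m_{k}$ by the definition of $\g_{k}$.

Shrink $U$ so that all of this is defined over $R$. We then have a decomposition
$\End(M) = \g \oplus \m$ into free modules stable under $\ad \g$, and a
$\nabla$-stable direct summand $W \subset N$. We may also assume that $\g$
remains the kernel of $\End(M) \to \Hom(W,N/W)$ after any base change. Modulo
$p$, the operator $\nabla^{p}$ on $N$ is the derivation induced by $\psi$, and it
preserves $W$. Hence $\psi \in \g/p$.

Now work over $E$, and choose an endomorphism $z$ with $\psi z \psi = \psi$. As
$\psi^{2}=0$, this equation is equivalent to $(\ad\psi)^{2}z = -2\psi$. Since
$\ad\psi$ preserves both $\g$ and $\m$, we may replace $z$ by its component in
$\g \otimes E$. As in the Jacobson--Morozov theorem, set $h = [\psi,z]$. Then
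$h\psi = \psi$, and so $hY = Y$ by (b).
\end{proof}

Fix a basis $X_{1},\dots,X_{s}$ of $\g$ consisting of matrices with polynomial
entries. Let $Z$ be a $2g \times g$ matrix of indeterminates. To a
$2g \times 2g$ matrix $X$ we attach the derivation
$$\theta_{X} = \sum_{i,j} (XZ)_{ij}\frac{\partial}{\partial Z_{ij}},$$
and we put $\cD = \Delta\partial - \theta_{\Delta\Gamma}$. This is a derivation
of $\Z[t_{1},\dots,t_{n},Z]$. By (a), it satisfies
\begin{equation} \label{eq:chain}
(\cD P)(t,Y) = \Delta\,\partial\bigl(P(t,Y)\bigr)
\end{equation}
modulo every $p$. The next lemma expresses the action of $\g$ through $\cD$, with
a denominator of controlled size. The {\it length} of a polynomial is the sum of
the absolute values of its coefficients. Put $c = 8g^{2}+3$, so that
$\delta = 1/(8c)$.

\begin{lemma} \label{lemma:identity}
Let $L \geq 2$. There are polynomials $q \neq 0$ and $q_{ij}$ in
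$\Z[t_{1},\dots,t_{n}]$ such that
\begin{equation} \label{eq:identity}
q \cdot \theta_{X_{i}}P = \sum_{j} q_{ij}\,\cD^{j}P \qquad (1 \leq i \leq s)
\end{equation}
for every monomial $P$ in $t_{1}$ and $Z$ which has degree at most $L$ in $t_{1}$
and degree at most $L$ in $Z$. The sum is finite, and both the degree of $q$ and
the logarithm of its length are $O(L^{c})$.
\end{lemma}
\begin{proof}
The polynomials in $Z$ over $k$ of degree at most $L$, equipped with
$\Delta^{-1}\cD$, form the differential module
$$N = \bigoplus_{m \leq L} \Sym^{m}\bigl((M_{k}^{\vee})^{g}\bigr).$$
It is a direct summand of a construction, and $X \in \g_{k}$ acts on it by
$-\theta_{X}$. List the monomials of the lemma as $P_{1},\dots,P_{\nu}$, and
regard $\mathbf{P} = (P_{1},\dots,P_{\nu})$ as one vector in $N^{\nu}$. Let $r$
be maximal such that $\mathbf{P},\cD\mathbf{P},\dots,\cD^{r-1}\mathbf{P}$ are
linearly independent over $k$. Their span is stable under $\cD$, and hence under
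$\g_{k}$. It therefore contains every $\theta_{X_{i}}\mathbf{P}$. Cramer's rule
now gives (\ref{eq:identity}), with $q$ any non-zero $r \times r$ minor of the
matrix formed by these $r$ vectors in the monomial basis.

We have $r \leq \nu\dim N \ll L^{4g^{2}+1}$. For $j < r$, the coordinates of
$\cD^{j}\mathbf{P}$ have degree $O(L+r)$, and each application of $\cD$
multiplies lengths by $O(L+r)$. Thus $q$ has degree $O(r(L+r))$, and the
logarithm of its length is $O(r^{2}\log L)$. Both are $O(L^{c})$.
\end{proof}

\begin{definition}
Let $p > L$. A point $a \in \Fp^{n-1}$ is {\it $L$-good} if the polynomials
$q(t_{1},a)$ and $\Delta(t_{1},a)$ are both non-zero in $\Fp[t_{1}]$.
\end{definition}

In the next two results we fix an $L$-good point $a$ and restrict to the line
$(t_{2},\dots,t_{n}) = a$. We write $t$ for $t_{1}$, so that $Y$ becomes a matrix
over $E = \Fp(t)$.

\begin{proposition} \label{prop:homog}
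Let $P$ be a polynomial in $t$ and $Z$ with coefficients in $\Fp[t^{p}]$, of
degree at most $L$ in $t$ and at most $L$ in $Z$. Let $P_{m}$ be its homogeneous
part of degree $m$ in $Z$. If $P(t,Y) = 0$, then $P_{m}(t,Y) = 0$ for every $m$.
\end{proposition}
\begin{proof}
In characteristic $p$ both sides of (\ref{eq:identity}) are linear over
$\Fp[t^{p}]$, so that identity holds for $P$. By (\ref{eq:chain}), each
$\cD^{j}P$ vanishes at $Z=Y$. Since $q$ is non-zero on our line, each
$\theta_{X_{i}}P$ vanishes there too. The same then holds for $\theta_{h}P$,
where $h$ is as in Lemma~\ref{lemma:h}. As $hY=Y$, Euler's identity gives
$$0 = (\theta_{h}P)(t,Y) = \sum_{m} mP_{m}(t,Y).$$
The polynomial $\sum mP_{m}$ again satisfies the hypotheses. Repeating the
argument, we get $\sum_{m} m^{j}P_{m}(t,Y) = 0$ for all $j \geq 0$. The integers
$0 \leq m \leq L$ are distinct modulo $p$, so every term vanishes.
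\end{proof}

We can now construct the auxiliary function. We never determine the relations
among the entries of $Y$; it is enough to know that they are homogeneous.

\begin{proposition} \label{prop:stepanov}
The set
$$\Sigma = \bigl\{ \tau \in \Fp \,;\, \Delta(\tau,a) \neq 0,\
\Phi(Y(\tau)) = 0 \bigr\}$$
has $O(pL^{-1/4})$ elements.
\end{proposition}
\begin{proof}
We may assume that $L$ is large. Let $V_{m}(A,B) \subset E$ be the $\Fp$-span of
the functions
$$t^{\alpha}\,t^{p\beta}\,\mu(Y), \qquad 0 \leq \alpha \leq A, \quad
0 \leq \beta \leq B,$$
where $\mu$ runs over the monomials of degree $m$. Put
$V(A,B,m) = \sum_{i \leq m}V_{i}(A,B)$. By Proposition~\ref{prop:homog}, this sum
is direct when $A,m \leq L$. All these functions are regular on $\Sigma$. By
(\ref{eq:chain}), the derivation $D = \Delta\,d/dt$ maps $V(A,B,m)$ into
$V(A+c_{1},B,m)$ for a constant $c_{1} \geq 1$.

We first choose a scale at which the dimensions grow regularly. For an integer
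$\ell \geq 1$ put $v(\ell) = \dim V(\ell^{2},\ell,e\ell)$, so that
$$1 \leq v(\ell) \ll \ell^{2g^{2}+3}.$$
Let $\ell_{0} = \lfloor L^{1/4} \rfloor$ and
$I = \lfloor \log_{2}\ell_{0} \rfloor$. The product of the $I$ ratios
$v(2^{i+1}\ell_{0})/v(2^{i}\ell_{0})$ with $0 \leq i < I$ is
$O(\ell_{0}^{4g^{2}+6})$. One of them is therefore bounded by a constant $c_{2}$.
We obtain an integer $\ell$ with
$$\ell_{0} \leq \ell \leq \ell_{0}^{2}/2, \qquad v(2\ell) \leq c_{2}v(\ell).$$
Since $4\ell^{2} \leq L$ and $2e\ell \leq L$, the sums of homogeneous parts below
are direct.

Next we bound the dimension of a space of functions on $\Sigma$. For
$1 \leq j \leq \ell$, set
$$Q_{m}^{j} = V_{m}(3\ell^{2}+j,\,\ell+j) \big/
(t^{p}-t)\,V_{m}(3\ell^{2}+j-1,\,\ell+j-1).$$
Multiplication by $t^{p}-t$ is injective, so the sum of $\dim Q_{m}^{j}$ over $j$
telescopes. This gives
$$\sum_{j=1}^{\ell}\ \sum_{m \leq 2e\ell} \dim Q_{m}^{j} \leq v(2\ell).$$
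Cut the range $e\ell < m \leq 2e\ell$ into $\ell$ blocks of length $e$. There are
$\ell^{2}$ ways to choose a block and a value of $j$. For one such choice, say
$m_{0} < m \leq m_{0}+e$, we have
$$w := \sum_{m_{0} < m \leq m_{0}+e} \dim Q_{m}^{j}
\leq \frac{c_{2}v(\ell)}{\ell^{2}}.$$
Multiplication by $\Phi(Y)$ defines a map
$$\bigoplus_{m \leq m_{0}} Q_{m}^{j} \to \bigoplus_{m \leq m_{0}+e} Q_{m}^{j}.$$
As $\Phi$ has constant term $1$, this map preserves the lowest non-zero component
of each element. It is thus injective, and its cokernel has dimension $w$. Both
$t^{p}-t$ and $\Phi(Y)$ vanish on $\Sigma$. Hence the restriction of
$$V' = V(3\ell^{2}+j,\,\ell+j,\,m_{0}+e)$$
to $\Sigma$ factors through this cokernel, and has rank at most $w$.

Finally, put $J = \lfloor \ell^{2}/(c_{1}+2c_{2}) \rfloor$. If
$\Psi \in V(\ell^{2},\ell,e\ell)$ and $0 \leq i < J$, then $D^{i}\Psi \in V'$.
Requiring all these derivatives to vanish on $\Sigma$ imposes at most
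$Jw \leq v(\ell)/2$ linear conditions. They are therefore satisfied by some
non-zero rational function $\Psi$. Since $J < p$ and $\Delta$ has no zero on
$\Sigma$, the function $\Psi$ vanishes to order at least $J$ at each point of
$\Sigma$. By Lemma~\ref{lemma:degree}, its numerator has degree
$O(\ell^{2}+p\ell) = O(p\ell)$. We conclude that
$$\#\Sigma \ll \frac{p\ell}{J} \ll \frac{p}{\ell} \ll pL^{-1/4}. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anom}]
We may assume that $X$ is large. Take $L = \lfloor X^{1/(2c)} \rfloor$, and let
$q$ be as in Lemma~\ref{lemma:identity}. By the bound on its length, $q\Delta$
vanishes identically modulo only $O(L^{c}) = O(X^{1/2})$ primes. Let
$X < p \leq 2X$ be any other prime. Some coefficient of $q\Delta$ with respect to
$t_{1}$ is then a non-zero polynomial over $\Fp$ of degree $O(L^{c})$. The
proportion of $a \in \Fp^{n-1}$ which are not $L$-good is therefore
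$O(L^{c}/p)$. On the remaining lines we apply (c) and
Proposition~\ref{prop:stepanov}. This gives
$$\rho_{f}(p) \ll \frac{L^{c}}{p} + L^{-1/4} \ll X^{-\delta}. \qedhere$$
\end{proof}

\section{Averaging} \label{sec:average}

We return to the original base $U$ and take $f = d!$. Bounding $\rho_{f}(p)$ by
$1$ at the exceptional primes, Theorem~\ref{thm:anom} gives
$\sum_{X < p \leq 2X}\rho_{f}(p) \ll X^{1-\delta}$. Summing over dyadic ranges,
we get
\begin{equation} \label{eq:sums}
\sum_{p > y} \frac{\rho_{f}(p)}{p} \ll y^{-\delta}, \qquad
\sum_{p \leq x} p\,\rho_{f}(p) \ll x^{2-\delta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A fixed finite set of primes contributes $O(y^{-\delta})$. We may thus restrict
to primes $p \leq x$ for which the results of Section~\ref{sec:local} hold.

Suppose that $p$ is counted by $\pi_{t}^{d}(x)$. By Lemma~\ref{lemma:unram}, $t$
lies in one of $p^{n}\rho_{f}(p)$ classes modulo $p$. The points of $\cS_{T}$ in
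one such class have the form $t_{0}+pv$, where $v$ lies in a cube of side
$O(T/p)$. By Lemma~\ref{lemma:unram} and Proposition~\ref{prop:lift}, $v$ must
reduce to a zero of a non-zero polynomial of degree at most $g$. In a cube of
side $B \geq 1$, such a polynomial has $O(B^{n}/p + B^{n-1})$ zeros, as one sees
by induction on $n$. Since $\#\cS_{T} \gg T^{n}$, the proportion of
$t \in \cS_{T}$ for which $p$ is counted is
$$\ll \rho_{f}(p)\left(\frac{1}{p} + \frac{p}{T}\right).$$
Summing over $y < p \leq x$ and applying (\ref{eq:sums}) proves the estimate.

For the last assertion, consider the set of $t \in U(\Zp)$ such that $A_{t}$ has
a point of order $p$ over a field of degree at most $d$. The isomorphism class of
the finite \'etale $\Qp$-scheme $A_{t}[p]$ is locally constant in $t$, by
Krasner's lemma. Our set is therefore open and closed in $\Zp^{n}$; let $\mu_{p}$
be its measure. For fixed $y$, the Chinese remainder theorem shows that the
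average of $\pi_{t}^{d}(y)$ tends to $\sum_{p \leq y}\mu_{p}$ as $T \to \infty$.
By the estimate just proved, $\sum_{p}\mu_{p}$ converges and is the required
limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Write the curve as $w^{2} = \varphi(z)$. By Proposition~\ref{prop:examples}(1)
and Theorem~\ref{thm:main}, it remains to treat the large primes dividing
$\disc\varphi$. The discriminant is an irreducible polynomial in the coefficients
of $\varphi$, so it is divisible by $p^{2}$ for a proportion $O(p^{-2})$ of the
classes modulo $p^{2}$. As $T \geq x^{2}$, the primes with
$p^{2} \mid \disc\varphi$ contribute $O(1/y)$ to the average.

Suppose now that $p > d+1$ divides $\disc\varphi$ exactly once. Then
$$\varphi \equiv (z-\alpha)^{2}\varphi_{1} \pmod{p},$$
where $\alpha \in \Fp$ and $\varphi_{1}$ is squarefree of degree $2g-1$, with
$\varphi_{1}(\alpha) \neq 0$. The curve has a regular model over $\Zp$ whose
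special fiber is irreducible with one node. Let $[K:\Qp] \leq d$. The component
group of the N\'eron model of the Jacobian over $K$ has order at most $d$. The
identity component of its special fiber is an extension of the Jacobian $J_{1}$
of $w^{2} = \varphi_{1}(z)$ by a torus \cite[Chapter 9]{BLR}. The kernel of
reduction, the torus and the component group have no points of order $p$. A point
of order $p$ over $K$ thus gives one in $J_{1}(\F_{p^{f}})$.

This is impossible if $g=1$. If $g>1$, let $\rho'_{f}(p)$ be the proportion of
anomalous fibers in the hyperelliptic family of genus $g-1$. There are at most
$p^{2g}\rho'_{f}(p)$ possible pairs $(\alpha,\varphi_{1})$, out of $p^{2g+1}$
classes for $\varphi$ modulo $p$. These primes therefore contribute
$O\bigl(\sum_{p>y}\rho'_{f}(p)/p\bigr)$, which is $O(y^{-\delta})$ by
(\ref{eq:sums}) in genus $g-1$.
\end{proof}

\section{Galois deformations} \label{sec:def}

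Let $F$ be a totally real field of degree $g$, and suppose that $\cO_{F}$ acts on
$\cA$ over $U_{\Q}$. For a prime $\lambda$ of $F$ above $p$, the Galois module
$A_{t}[\lambda]$ has dimension two over $\cO_{F}/\lambda$, and its determinant is
the mod $p$ cyclotomic character. By local duality, the obstruction group
$H^{2}(\Qp,\ad^{0}A_{t}[\lambda])$ is dual to
$H^{0}(\Qp,\Sym^{2}A_{t}[\lambda])$ for odd $p$. This is the term at $p$ in
Mazur's question \cite{MazurFern} on whether the deformation problems attached to
a newform of weight two are almost always unobstructed. Its relation to local
torsion is the one used in \cite{DW} and \cite{Gamzon}, and we can now control it
on average for every $F$.

\begin{corollary}
Assume that $\cA$ is not isotrivial, and shrink $U$ as in
Proposition~\ref{prop:examples}(3). Consider the primes $p \leq x$ not dividing
$\Delta(t)$ such that
$$H^{0}(\Qp,\Sym^{2}A_{t}[\lambda]) \neq 0$$
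for some $\lambda \mid p$. For $T \geq x^{2-\delta}$, their number is bounded on
average over $t \in \cS_{T}$.
\end{corollary}
\begin{proof}
Let $p > 3$ and let $u \neq 0$ be an invariant element of
$\Sym^{2}A_{t}[\lambda]$. The discriminant of $u$ is an invariant element of a
line on which the Galois group of $\Qp$ acts by the square of the cyclotomic
character. That character is non-trivial, so the discriminant is zero. Hence $u$
is a scalar multiple of $P^{2}$ for some non-zero $P \in A_{t}[\lambda]$. The
Galois group acts on $P$ by signs, so $P$ is defined over a field of degree at
most two. The corollary now follows from Theorem~\ref{thm:main} with $d=2$.
\end{proof}

The corollary concerns only the obstruction at $p$. It says nothing about the
primes of bad reduction or about the adjoint Selmer group.

\end{document}
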